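\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\mE}{\mathbb{E}}
\newcommand{\mP}{\mathbb{P}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\fh}{\mathfrak{h}}
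\newcommand{\fg}{\mathfrak{g}}
\newcommand{\tH}{\tilde H}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\dv}{div}

\title{Mean-field games with rough common noise:\\ almost sure nondegeneracy of equilibria}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study pathwise mean-field games on the torus, in which all agents are driven by one rough path. Suppose that the vector fields carrying this noise generate a dense Lie algebra; two explicit fields of arbitrarily small size suffice in every dimension. We prove that for every smooth game, every initial law and almost every Brownian or fractional Brownian path, all equilibria are nondegenerate. We assume no monotonicity, potential structure, short horizon or genericity of the data. It follows that the number of equilibria is finite and odd, and that each equilibrium is a locally Lipschitz function of the rough path. When agents interact through a separated cost, the distributed Nash equilibria of the $n$-player game are, for large $n$, in bijection with the mean-field equilibria, with an error $O(1/n)$. In potential games the optimal equilibrium is almost surely unique. The proof shows that a truly rough path forces the momentum of any obstruction to transversality to vanish.
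\end{abstract}

\section{Introduction}

This paper describes the full set of equilibria of a mean-field game (MFG) with rough common noise. Facing a flow of measures $\mu=(\mu_t)_{t\in[0,T]}$, a representative agent controls the state
\begin{equation}\label{state}
dX_t=b(X_t,\mu_t,a_t)\,dt+\sigma(X_t)\,dW_t+\sum_{j=1}^kV_j(X_t)\,d\bB^j_t,\qquad X_0\sim\lambda,
\end{equation}
on the $d$-dimensional torus, in order to minimize
\begin{equation}\label{cost}
\mE\Big[\int_0^Tf(X_t,\mu_t,a_t)\,dt+g(X_T,\mu_T)\Big].
\end{equation}
The Brownian motion $W$ is private to the agent. The rough path $\bB$ is shared by the population and known to it. A \emph{pathwise equilibrium} is a flow $\mu$ that coincides with the flow of laws of an optimally controlled state.

MFGs go back to Lasry and Lions \cite{LL} and to Huang, Malham\'e and Caines \cite{HMC}. The general theory with Brownian common noise is due to Carmona, Delarue and Lacker \cite{CDL}. Bayraktar, He, Yu and Yuan \cite{BHYY} froze the common noise and, building on the rough stochastic differential equations of \cite{FHL}, proved that a pathwise equilibrium exists for every rough path. Friz, Gasteratos, Horst and Theodorakopoulos \cite{FGHT} treated linear-quadratic games and proved that the equilibrium is stable under perturbations of the path. They call this dependence the It\^o--Lions--Lyons map.

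For nonlinear games without uniqueness, the compactness argument of \cite{BHYY} leaves three questions open. How many equilibria are there? Do they depend continuously on the rough path? Which of them are limits of Nash equilibria of finite games? The second question is the usual reason for working with rough paths, and limit theory is the first direction for further work proposed in \cite{BHYY}. The third question is delicate even without common noise. Limit points of Nash equilibria are understood \cite{Fischer,La20}, but a given mean-field equilibrium need not be such a limit \cite{CDFP,NST}.

The obstacle to a perturbative answer is \emph{degeneracy}, that is, the existence of a nonzero solution of the linearized MFG system. Briani and Cardaliaguet \cite{BC} call nondegenerate solutions stable. They prove that minimizers of a potential game are stable after the initial time, and Cardaliaguet and Souganidis \cite{CS} obtain stability of the minimizer for an open dense set of initial conditions. For first-order games, Bressan and Nguyen \cite{BN} prove stability results for generic data. These results either select minimizers or change the game. A second line of work uses an unanticipated common noise to restore uniqueness \cite{FT,Delarue,BCCD}. It relies on the smoothing produced by averaging over the noise. In the pathwise game nothing is averaged, so this mechanism is absent.

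We show that a rough path regularizes the game through a different mechanism, which acts on every equilibrium of every smooth game. The proof has three parts.

First, we perturb the noise by a smooth path. This adds to \eqref{state} a drift in the span of $V_1,\dots,V_k$. If these perturbations fail to be transversal, the adjoint linearized system has a nonzero solution. We identify the obstruction as a distribution-valued \emph{momentum} $J_t$, which is orthogonal to each $V_j$ at all times.

Second, we use the irregularity of the path. The momentum is Lipschitz in time in the frame that moves with the noise, while the fields $V_j$ oscillate in that frame. Hence $J_t$ is orthogonal to all iterated brackets of the $V_j$, and it vanishes.

Finally, the identity $J=0$ turns the forward-backward adjoint system into a closed forward equation with zero initial condition. The adjoint solution is therefore zero. This step needs no sign condition on the interaction, which is why monotonicity plays no role.

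The passage from transversality to finiteness and oddness is the classical scheme of Smale, Debreu and Harsanyi \cite{Smale,Debreu,Harsanyi}. Producing brackets from the irregularity of the noise is the idea behind Norris' lemma. We use it in the deterministic form of Hairer and Pillai \cite{HP} and Friz and Shekhar \cite{FS}. Hairer and Mattingly \cite{HM} used brackets of finitely many modes to reach all directions of an infinite-dimensional system. For finite-dimensional variational problems, almost sure uniqueness and hyperbolicity of minimizers under random forcing appear in \cite{EKMS}. The momentum identity and the closure of the adjoint system are, to our knowledge, new.

The results are the following.
\begin{enumerate}
\item For almost every path, all equilibria are nondegenerate and their number is finite and odd. Near such a path the It\^o--Lions--Lyons map consists of finitely many Lipschitz branches (Theorem \ref{thm:main}).
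\item For large $n$, the $n$-player game with distributed strategies has exactly as many Nash equilibria as the MFG has equilibria. Corresponding equilibria are within $O(1/n)$ in total variation (Theorem \ref{thm:nash}).
\item In potential games, distinct equilibria almost surely have distinct potentials. The associated mean-field control problem then has a unique optimal flow (Theorem \ref{thm:potential}).
\end{enumerate}
These statements concern the pathwise game, in which agents know $\bB$. We make no claim about the non-anticipative game, or about players who observe each other's states. In contrast with \cite{BHYY}, our data are smooth and periodic, $\sigma$ is invertible, and the noise coefficients do not depend on $\mu$.

Section \ref{sec:setup} sets up the game and its best-response map. Section \ref{sec:main} proves almost sure nondegeneracy. Section \ref{sec:appl} treats $n$-player games and mean-field control. Appendix \ref{app:gamma} proves the properties of the best-response map, and Appendix \ref{app:fields} constructs the two vector fields.

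\medskip
\noindent\textbf{Notations.}
\begin{itemize}
\item $\T=(\R/2\pi\mathbb Z)^d$. The Sobolev space $H^q=H^q(\T)$ has norm $\|\cdot\|_q$, and $\la\cdot,\cdot\ra$ is the duality pairing.
\item We fix an integer $s>d/2+3$ and put $s_0=s-3$. Finite measures embed continuously in $H^{-s_0}$. For $r>d/2$ and $|q|\le r$, multiplication is continuous from $H^r\times H^q$ to $H^q$.
\item $E=C([0,T];H^{-s})$, and $\cU^q=L^2(0,T;H^{q+1})\cap H^1(0,T;H^{q-1})\subset C([0,T];H^q)$.
\item We fix $\alpha\in(1/3,1/2)$. The Polish space of geometric $\alpha$-H\"older rough paths over $\R^k$ is $\sC$, and $B$ is the first level of $\bB\in\sC$.
\item $\fh$ is the space of paths $h$ with $h_0=0$ and $\dot h\in C_c^\infty((0,T);\R^k)$. The translation of $\bB$ by $h\in\fh$ is $T_h\bB$. It is jointly continuous in $(h,\bB)\in C^1\times\sC$, and $T_hT_{h'}=T_{h+h'}$.
\item $[V,V']=DV'\,V-DV\,V'$ is the Lie bracket, and $\Phi_\#m$ is the image of $m$ under $\Phi$.
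\end{itemize}

\section{The Pathwise Game and Its Best-Response Map}\label{sec:setup}

\subsection{Problem formulation and assumptions}

Fix a horizon $T>0$, a probability measure $\lambda$ on $\T$, a compact metric action space $U$, and smooth vector fields $V_1,\dots,V_k$ on $\T$. As in \cite{BHYY}, controls are relaxed. A control is a progressively measurable process of probability measures on $U$, defined on any filtered space carrying $X_0$ and $W$, and $b$ and $f$ are integrated against it. The Hamiltonian is
\[
H(x,p,\mu)=\max_{a\in U}\{-b(x,\mu,a)\cdot p-f(x,\mu,a)\}.
\]

\begin{assumption}\label{ass:data}
The functions $b,f,g$ are defined for all $\mu\in H^{-s}$. They are bounded, continuous, and Lipschitz in $x$ uniformly in the other variables. The functions $H$ and $g$ are $C^\infty$ in all their variables, and for each $R$ each derivative is bounded on $\{|p|\le R\}$. The map $\sigma:\T\to\R^{d\times d}$ is smooth and invertible at every point.
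\end{assumption}

For example, let $U$ be the closed unit ball, $b=a+b_0(x,\mu)$ and $f=-\sqrt{1-|a|^2}+F(x,\mu)$. Then $H=\sqrt{1+|p|^2}-b_0\cdot p-F$. Here $b_0,F,g$ may be arbitrary smooth functions of $x$ and of finitely many smooth moments of $\mu$, cut off away from probability measures.

\begin{assumption}\label{ass:lie}
The Lie algebra generated by $V_1,\dots,V_k$ is dense in $C^\infty(\T;\R^d)$.
\end{assumption}

This condition is unchanged if the fields are multiplied by $\varepsilon>0$. Appendix \ref{app:fields} gives an example with $k=2$ for every $d$. Assumptions \ref{ass:data} and \ref{ass:lie} are in force from now on.

A path $\bB\in\sC$ is \emph{truly rough} \cite[Chapter 6]{FH} if, for a dense set of times $r\in[0,T)$,
\begin{equation}\label{rough}
\limsup_{t\downarrow r}\frac{|v\cdot(B_t-B_r)|}{(t-r)^{2\alpha}}=\infty\qquad\text{for all }v\in\R^k\setminus\{0\}.
\end{equation}

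\begin{assumption}\label{ass:law}
The probability measure $\mP^0$ on $\sC$ is carried by truly rough paths, and $(T_h)_\#\mP^0$ is equivalent to $\mP^0$ for every $h\in\fh$.
\end{assumption}

This holds for the canonical lift of fractional Brownian motion with Hurst index $\mathsf H\in(1/3,1)$, including Brownian motion, once $\alpha<\mathsf H<2\alpha$. True roughness is proved in \cite{FS,HP}. Equivalence follows from the Cameron--Martin theorem, since $\fh$ lies in the Cameron--Martin space and the lift commutes with translations \cite[Chapter 11]{FH}. The It\^o-type paths of \cite{BHYY} are covered by passing to their geometric lift and replacing $b$ by $b-\frac12\sum_jDV_j\,V_j$.

\subsection{Definitions and preliminaries}

Let $\Phi_t$ be the flow of $d\Phi_t=\sum_jV_j(\Phi_t)\,d\bB^j_t$, with $\Phi_0=\mathrm{id}$. We use three standard facts; see \cite[Chapters 10--11]{FV} and \cite[Chapter 8]{FH}. Each $\Phi_t$ is a smooth diffeomorphism. For every $q$, the map $\bB\mapsto\Phi$ is locally Lipschitz from $\sC$ to $C([0,T];C^q)$. In every $C^q$,
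\[
\Phi_t=\Phi_r+\sum_jV_j(\Phi_r)(B^j_t-B^j_r)+O(|t-r|^{2\alpha}).
\]
For a smooth vector field $V$, write $V^t=(D\Phi_t)^{-1}\,V\circ\Phi_t$ for its pullback. Taylor's formula gives, in every $C^q$,
\begin{equation}\label{bracket}
V^t=V^r+\sum_j[V_j,V]^r\,(B^j_t-B^j_r)+O(|t-r|^{2\alpha}).
\end{equation}

We define the solution of \eqref{state} by the flow transformation of \cite{CDFO}; its relation with \cite{FHL} is discussed in \cite{DFJS}. Thus $X_t=\Phi_t(Y_t)$, where
\[
dY_t=\tilde b_t(Y_t,\mu_t,a_t)\,dt+\tilde\sigma_t(Y_t)\,dW_t,\qquad Y_0\sim\lambda,
\]
and
\[
\tilde b_t=(D\Phi_t)^{-1}\,b\circ\Phi_t+c_t,\qquad \tilde\sigma_t=(D\Phi_t)^{-1}\,\sigma\circ\Phi_t,\qquad c_t=\big(\tfrac12\sigma\sigma^\top:D^2\Phi_t^{-1}\big)\circ\Phi_t.
\]
In the variable $y$, the diffusion matrix, the Hamiltonian and the terminal cost are
\[
A_t=\tfrac12\tilde\sigma_t\tilde\sigma_t^\top,\qquad
\tH_t(y,p,\mu)=H\big(\Phi_t(y),D\Phi_t(y)^{-\top}p,\mu\big)-c_t(y)\cdot p,\qquad
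\tilde g(y,\mu)=g(\Phi_T(y),\mu).
\]
For $h\in\fh$, put
\[
z^h_t=\sum_j\dot h^j_t\,V_j^t.
\]
The flow driven by $T_h\bB$ is $\Phi_t\circ\Theta_t$, where $\dot\Theta_t=z^h_t(\Theta_t)$ and $\Theta_0=\mathrm{id}$. This is the chain rule when $B$ is smooth, and it extends to $\sC$ by continuity. By It\^o's formula for $\Theta_t^{-1}$, \emph{replacing $\bB$ by $T_h\bB$ has the same effect on $X$ as keeping $\Phi$ and adding $z^h$ to the drift of $Y$.}

We therefore allow an extra drift $z\in C([0,T];H^{s+1})$. For Section \ref{sec:appl} we also allow extra costs $\varphi=(\varphi^0,\varphi^1)\in C([0,T];H^{s+1})\times H^{s+1}$. Given $\mu\in E$, consider
\begin{equation}\label{system}
\begin{cases}
-\partial_tu-A:D^2u+\tH(\cdot,\nabla u,\mu)-z\cdot\nabla u=\varphi^0,& u_T=\tilde g(\cdot,\mu_T)+\varphi^1,\\
\partial_tm-D^2:(Am)+\dv(\beta m)=0,& m_0=\lambda,
\end{cases}
\end{equation}
where $\beta=z-\tH_p(\cdot,\nabla u,\mu)$. The \emph{best-response map} is
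\[
\Gamma(\mu,\bB,z,\varphi)=\big((\Phi_t)_\#m_t\big)_{t\in[0,T]}\in E.
\]
We omit $z$ and $\varphi$ when they vanish.

We will use the following linear theory. Let $\beta$ be any element of $L^\infty(0,T;H^s)$, let $\cL=A:D^2+\beta\cdot\nabla$, and let $\cL^*$ be its formal adjoint. By G\aa rding's inequality and Lions' theorem \cite[Chapter 3]{LM}:
\begin{itemize}
\item[(L)] The map $v\mapsto(-\partial_tv-\cL v,v_T)$, for integers $1\le q\le s+1$, and the map $\pi\mapsto(\partial_t\pi-\cL^*\pi,\pi_0)$, for integers $-s\le q\le0$, are isomorphisms from $\cU^q$ onto $L^2(0,T;H^{q-1})\times H^q$. The norms of the inverses depend only on the ellipticity and the $C^{s+3}$ norm of $A$, and on the norm of $\beta$.
\end{itemize}
For $v\in\cU^q$ and $\pi\in\cU^{-q}$ with $s_0\le q\le s$, we also have
\begin{equation}\label{duality}
\la\pi_T,v_T\ra-\la\pi_0,v_0\ra=\int_0^T\big(\la\partial_t\pi-\cL^*\pi,v\ra+\la\pi,\partial_tv+\cL v\ra\big)\,dt.
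\end{equation}

\begin{lemma}\label{lem:gamma}
System \eqref{system} has a unique solution $(u,m)\in\cU^{s+1}\times\cU^{-s_0}$, and each $m_t$ is a probability measure. Moreover:
\begin{enumerate}
\item An optimal control against $\mu$ exists, and every optimal state has flow of laws $\Gamma(\mu,\bB,z,\varphi)$. In particular, the pathwise equilibria are the fixed points of $\Gamma(\cdot,\bB)$, and $\Gamma(\mu,T_h\bB)=\Gamma(\mu,\bB,z^h)$.
\item The maps $u$, $m$ and $\Gamma$ are $C^1$ functions of $(\mu,\Phi,z,\varphi)$, with $\Phi$ measured in $C([0,T];C^{s+5})$. The operator $D_\mu\Gamma$ is compact.
\item If $\mu$ ranges over $E$, $\bB$ over a compact set and $(z,\varphi)$ over a bounded set, then $\Gamma$ ranges over a relatively compact subset of $E$.
\item For fixed $\bB$, for $z=0$ and for $\varphi,\varphi'$ in a bounded set,
\[
\sup_t\|\Gamma(\mu,\bB,0,\varphi)_t-\Gamma(\mu',\bB,0,\varphi')_t\|_{\TV}\le C\big(\|\mu-\mu'\|_E+\|\varphi-\varphi'\|\big).
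\]
\end{enumerate}
\end{lemma}

The proof is in Appendix \ref{app:gamma}.

\begin{definition}
A pathwise equilibrium $\mu$ for $\bB$ is \emph{nondegenerate} if $I-D_\mu\Gamma(\mu,\bB)$ is invertible on $E$. We denote by $\cN$ the set of $\bB\in\sC$ for which every pathwise equilibrium is nondegenerate.
\end{definition}

By the Fredholm alternative, nondegeneracy means that the linearized MFG system has only the zero solution. This is the stability notion of \cite{BC}.

\section{Nondegeneracy of Pathwise Equilibria}\label{sec:main}

\begin{theorem}\label{thm:main}
The set $\cN$ is open and dense in $\sC$, and $\mP^0(\cN)=1$ for every law satisfying Assumption \ref{ass:law}. For each $\bB\in\cN$:
\begin{enumerate}
\item the number $K$ of pathwise equilibria is finite and odd;
\item there are a neighborhood of $\bB$ and Lipschitz maps $\mu^1,\dots,\mu^K$ from it to $E$ such that, for each $\bB'$ in this neighborhood, the pathwise equilibria are exactly the $K$ distinct flows $\mu^1(\bB'),\dots,\mu^K(\bB')$.
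\end{enumerate}
\end{theorem}

In particular, for almost every Brownian path, the games driven by its dyadic piecewise linear approximations eventually have exactly $K$ equilibria, and these converge to the equilibria of the rough game. We prove the theorem in four steps.

\subsection{Step-1: a rigidity property of truly rough paths}

\begin{lemma}\label{lem:rigid}
Let $\bB$ be truly rough and let $J:[0,T]\to H^{1-s}(\T;\R^d)$ be Lipschitz. If $\la J_t,V_j^t\ra=0$ for all $t$ and $j$, then $J=0$.
\end{lemma}

\begin{proof}
Let $\fg$ be the set of smooth fields $V$ such that $\la J_t,V^t\ra=0$ for all $t$. It is a closed subspace of $C^\infty(\T;\R^d)$ and contains $V_1,\dots,V_k$. Let $V\in\fg$. Since $J$ is Lipschitz and $2\alpha<1$, formula \eqref{bracket} gives
\[
0=\la J_t,V^t\ra-\la J_r,V^r\ra=\sum_j\la J_r,[V_j,V]^r\ra\,(B^j_t-B^j_r)+O(|t-r|^{2\alpha}).
\]
At each time $r$ satisfying \eqref{rough}, the vector $(\la J_r,[V_j,V]^r\ra)_{j\le k}$ must therefore vanish. These times are dense and the vector is continuous in $r$, so $[V_j,V]\in\fg$ for every $j$. It follows that $\fg$ contains the Lie algebra generated by the $V_j$. By Assumption \ref{ass:lie}, it contains every smooth field. As $V\mapsto V^t$ is a bijection of $C^\infty(\T;\R^d)$, we get $J_t=0$.
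\end{proof}

The lemma will be applied to sums of products of the following kind.

\begin{lemma}\label{lem:lip}
Let $\pi\in\cU^{-s_0}$ and $v\in\cU^s$ satisfy $\partial_t\pi\in L^\infty(0,T;H^{1-s})$ and $\partial_tv\in L^\infty(0,T;H^{s-2})$. Then $t\mapsto\pi_t\nabla v_t$ is Lipschitz with values in $H^{1-s}$.
\end{lemma}

\begin{proof}
Write $\pi_t\nabla v_t-\pi_r\nabla v_r=(\pi_t-\pi_r)\nabla v_t+\pi_r\nabla(v_t-v_r)$. The first term is bounded by the product estimate on $H^{1-s}\times H^{s-1}$, and the second by the one on $H^{-s_0}\times H^{s_0}$.
\end{proof}

By \eqref{system}, the functions $m$ and $u$ satisfy these hypotheses on $\pi$ and $v$.

\subsection{Step-2: transversality}

Fix a sequence $(h_i)_{i\ge1}$ in $\fh$ such that the derivatives $\dot h_i$ span a dense subspace of $L^2(0,T;\R^k)$. The next proposition is the core of the paper.

\begin{proposition}\label{prop:trans}
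Let $\bB$ be truly rough and $\mu\in E$, and evaluate all derivatives at $(\mu,\bB,0,0)$. If $\ell\in E^*$ vanishes on the range of $I-D_\mu\Gamma$ and on $D_z\Gamma[z^{h_i}]$ for every $i$, then $\ell=0$.
\end{proposition}

\begin{proof}
Let $(u,m)$ solve \eqref{system}, and let $\cL$ be the operator with drift $\beta=-\tH_p$. Put $Q=\tH_{pp}$. Here and below, derivatives of $\tH$ are evaluated at $(\cdot,\nabla u_t,\mu_t)$, so that $\beta$ and $Q$ belong to $C([0,T];H^s)$. The derivative of $\Gamma$ in the direction $(\rho,z)$ is $D\Gamma[\rho,z]=\Phi_\#\pi$, where
\begin{align}
-\partial_tv-\cL v&=z\cdot\nabla u-\tH_\mu[\rho_t],& v_T&=\tilde g_\mu[\rho_T],\label{linv}\\
\partial_t\pi-\cL^*\pi&=-\dv\big(m\,(z-Q\nabla v-\tH_{p\mu}[\rho_t])\big),& \pi_0&=0.\label{linpi}
\end{align}

\emph{The adjoint system.} For $e\in L^2(0,T;H^{-s-1})$, let $\pi^e\in\cU^{-s}$ solve $\partial_t\pi^e-\cL^*\pi^e=e$ with $\pi^e_0=0$. By (L), the functional $e\mapsto\ell(\Phi_\#\pi^e)$ is bounded. Hence there is a unique $w\in L^2(0,T;H^{s+1})$ such that
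\begin{equation}\label{defw}
\ell(\Phi_\#\pi^e)=\int_0^T\la e_t,w_t\ra\,dt\qquad\text{for all }e.
\end{equation}
Let $\eta\in\cU^{-s_0}$ be the solution of
\begin{equation}\label{eta}
\partial_t\eta-\cL^*\eta=\dv(m\,Q\nabla w),\qquad\eta_0=0,
\end{equation}
and define the momentum
\[
J_t=\eta_t\nabla u_t+m_t\nabla w_t.
\]
From \eqref{linpi} and \eqref{defw},
\[
\ell(D\Gamma[\rho,z])=\int_0^T\la m,\nabla w\cdot(z-\tH_{p\mu}[\rho_t])\ra\,dt-\int_0^T\la m,Q\nabla w\cdot\nabla v\ra\,dt.
\]
Applying \eqref{duality} to $\eta$ and $v$, and using \eqref{linv} and \eqref{eta}, we find
\[
-\int_0^T\la m,Q\nabla w\cdot\nabla v\ra\,dt=\la\eta_T,\tilde g_\mu[\rho_T]\ra+\int_0^T\la\eta,z\cdot\nabla u-\tH_\mu[\rho_t]\ra\,dt.
\]
Together these give
\begin{equation}\label{identity}
\ell(D\Gamma[\rho,z])=\int_0^T\la J_t,z_t\ra\,dt+\int_0^T\la\rho_t,\kappa_t\ra\,dt+\la\rho_T,\bar\kappa\ra,
\end{equation}
where $\kappa_t,\bar\kappa\in H^s$ are defined by their action on $\nu\in H^{-s}$:
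\begin{equation}\label{kappa}
\la\nu,\kappa_t\ra=-\la\eta_t,\tH_\mu[\nu]\ra-\la m_t\nabla w_t,\tH_{p\mu}[\nu]\ra,\qquad
\la\nu,\bar\kappa\ra=\la\eta_T,\tilde g_\mu[\nu]\ra.
\end{equation}
In particular, $\|\kappa_t\|_s\le C(\|\eta_t\|_{-s_0}+\|\nabla w_t\|_\infty)$.

\emph{Time regularity of the momentum.} By hypothesis, $\ell(\rho)=\ell(D\Gamma[\rho,0])$ for all $\rho\in E$. Thus
\begin{equation}\label{ell}
\ell(\rho)=\int_0^T\la\rho_t,\kappa_t\ra\,dt+\la\rho_T,\bar\kappa\ra,
\end{equation}
with $\kappa\in L^2(0,T;H^s)$. Let $\bar w\in\cU^s$ solve
\[
-\partial_t\bar w-\cL\bar w=\kappa_t\circ\Phi_t,\qquad\bar w_T=\bar\kappa\circ\Phi_T.
\]
By \eqref{duality} and \eqref{ell}, $\bar w$ satisfies \eqref{defw}. Hence $w=\bar w\in C([0,T];H^s)$. It follows that $\kappa\in L^\infty(0,T;H^s)$, and then that $\partial_tw\in L^\infty(0,T;H^{s-2})$. Also $mQ\nabla w$ is a finite measure, bounded uniformly in time, so \eqref{eta} gives $\partial_t\eta\in L^\infty(0,T;H^{1-s})$. By Lemma \ref{lem:lip}, $J$ is Lipschitz with values in $H^{1-s}$.

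\emph{The momentum vanishes.} Take $\rho=0$ and $z=z^{h_i}$ in \eqref{identity}. The second hypothesis gives
\[
\sum_j\int_0^T\dot h^j_i(t)\,\la J_t,V_j^t\ra\,dt=0\qquad\text{for every }i.
\]
The functions $t\mapsto\la J_t,V^t_j\ra$ are continuous, so they vanish identically. Lemma \ref{lem:rigid} yields $J=0$.

\emph{Closing the adjoint system.} We now have $m\nabla w=-\eta\nabla u$. Substituting this in \eqref{eta} eliminates $w$:
\[
\partial_t\eta-\cL^*\eta+\dv(\eta\,Q\nabla u)=0,\qquad\eta_0=0.
\]
This is a homogeneous forward equation with drift $\beta+Q\nabla u\in L^\infty(0,T;H^s)$. By (L), $\eta=0$, and therefore $m\nabla w=0$. Then \eqref{kappa} gives $\kappa=0$ and $\bar\kappa=0$, and \eqref{ell} gives $\ell=0$.
\end{proof}

\subsection{Step-3: almost every path belongs to \texorpdfstring{$\cN$}{N}}

For $\theta\in\R^N$, put $h_\theta=\sum_{i\le N}\theta_ih_i$.

\begin{lemma}\label{lem:null}
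Let $\cZ\subset\sC$ be a Borel set, and let $\theta\mapsto h(\theta)$ be a linear map from $\R^N$ to $\fh$. Suppose that $\{\theta:T_{h(\theta)}\bB\in\cZ\}$ is Lebesgue null for every $\bB$. Then $\mP^0(\cZ)=0$ under Assumption \ref{ass:law}.
\end{lemma}

\begin{proof}
By Fubini's theorem, $(T_{h(\theta)})_\#\mP^0(\cZ)=0$ for almost every $\theta$. Each of these measures is equivalent to $\mP^0$.
\end{proof}

\begin{proposition}\label{prop:full}
The set $\cN$ is open, and $\mP^0(\cN)=1$ under Assumption \ref{ass:law}.
\end{proposition}

\begin{proof}
For $N\ge0$, define $S_N(\mu,\bB):E\times\R^N\to E$ by
\[
S_N(\mu,\bB)(\rho,\theta)=\rho-D_\mu\Gamma[\rho]-D_z\Gamma[z^{h_\theta}].
\]
By Lemma \ref{lem:gamma}, this is a Fredholm operator of index $N$, and it is norm-continuous in $(\mu,\bB)$. Let $\cO_N$ be the set of $\bB$ for which $S_N(\mu,\bB)$ is onto at every equilibrium $\mu$. The sets $\cO_N$ increase with $N$, and $\cO_0=\cN$.

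\emph{Each $\cO_N$ is open.} Let $\bB^n\to\bB$, and let $\mu^n$ be an equilibrium for $\bB^n$ at which $S_N$ is not onto. By Lemma \ref{lem:gamma}(3), a subsequence of $\mu^n$ converges to an equilibrium $\mu$ for $\bB$. Surjective operators form an open set, so $S_N(\mu,\bB)$ is not onto.

\emph{Every truly rough path lies in some $\cO_N$.} At an equilibrium $\mu$, the range of $I-D_\mu\Gamma$ is closed and has finite codimension. By Proposition \ref{prop:trans}, the vectors $D_z\Gamma[z^{h_i}]$ span the quotient. So $S_N(\mu,\bB)$ is onto for some $N$, and it remains onto near $\mu$. The set of equilibria is compact, so one $N$ serves for all of them.

\emph{The set $\cO_N\setminus\cN$ is null.} Fix any $\bB\in\sC$, and let $D=\{\theta\in\R^N:T_{h_\theta}\bB\in\cO_N\}$. This set is open. On $E\times D$ define
\[
\Xi(\mu,\theta)=\mu-\Gamma(\mu,T_{h_\theta}\bB)=\mu-\Gamma(\mu,\bB,z^{h_\theta}).
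\]
The second expression shows that $\Xi$ is $C^1$. Since translations form a group, its derivative at $(\mu,\theta)$ is $S_N(\mu,T_{h_\theta}\bB)$, which is onto at every zero of $\Xi$. Thus $M=\Xi^{-1}(0)$ is a $C^1$ manifold of dimension $N$, possibly empty. It is $\sigma$-compact by Lemma \ref{lem:gamma}(3).

Consider the projection $M\to\R^N$, $(\mu,\theta)\mapsto\theta$. The kernel of its differential is $\ker(I-D_\mu\Gamma)\times\{0\}$. Its critical values are therefore exactly the $\theta$ for which $T_{h_\theta}\bB\in\cO_N\setminus\cN$. By Sard's theorem for $C^1$ maps between manifolds of equal dimension, they form a Lebesgue null set. Lemma \ref{lem:null} gives $\mP^0(\cO_N\setminus\cN)=0$.

Since $\mP^0(\bigcup_N\cO_N)=1$, the proof is complete.
\end{proof}

\subsection{Step-4: counting and continuing the equilibria}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Openness and full measure are given by Proposition \ref{prop:full}. The Stratonovich Brownian rough path has full support in $\sC$ \cite[Chapter 13]{FV}, so $\cN$ is dense.

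Let $\bB\in\cN$. By the inverse function theorem the equilibria are isolated. They form a compact set, so their number $K$ is finite. The map $\Gamma(\cdot,\bB)$ has relatively compact range. The homotopy $I-\tau\Gamma$, $\tau\in[0,1]$, then shows that $I-\Gamma$ has Leray--Schauder degree $1$ on a large ball. Each nondegenerate zero has index $\pm1$ \cite[Chapter 2]{Deimling}, so $K$ is odd.

The implicit function theorem continues each equilibrium as a $C^1$ function of $\Phi$, unique in a small neighborhood of that equilibrium. We take these $K$ neighborhoods disjoint. As $\bB\mapsto\Phi$ is locally Lipschitz, the branches are Lipschitz near $\bB$. If $\bB^n\to\bB$ had equilibria outside all $K$ neighborhoods, Lemma \ref{lem:gamma}(3) would produce a further equilibrium for $\bB$. Hence there are no other equilibria near $\bB$.
\end{proof}

\begin{remark}
Finiteness cannot be improved to uniqueness. If the game with $\bB=0$ has several nondegenerate equilibria, they persist for all $\bB$ near $0$, and this event has positive Wiener measure. Remark \ref{rem:additive} shows that finiteness can fail without Assumption \ref{ass:lie}.
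\end{remark}

\section{Connections to \texorpdfstring{$n$}{n}-Player Games and Mean-Field Control}\label{sec:appl}

In this section the interaction enters through the costs only.

\begin{assumption}\label{ass:sep}
We have $b=b(x,a)$ and $f=L(x,a)+F(x,\mu)$, where $F$ is smooth with bounded derivatives.
\end{assumption}

\subsection{Nash equilibria of large games}

Consider $n$ players whose states $X^1,\dots,X^n$ solve \eqref{state} with the same path $\bB$. Strategies are \emph{distributed}: each player chooses a control on its own probability space, and the players' initial states, Brownian motions and controls are independent. Player $i$ minimizes \eqref{cost} with $\mu_t$ replaced by $\frac1{n-1}\sum_{j\ne i}\delta_{X^j_t}$. We identify a Nash equilibrium with the $n$ flows of marginal laws of the states. It is \emph{symmetric} if these flows coincide.

\begin{theorem}\label{thm:nash}
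Suppose Assumption \ref{ass:sep} holds. Let $\bB\in\cN$ have pathwise equilibria $\mu^1,\dots,\mu^K$. There are $n_0$ and $C$, depending on $\bB$ and the data, such that for $n\ge n_0$ the $n$-player game has exactly $K$ Nash equilibria. They are symmetric, and their flows can be labelled $\mu^{1,n},\dots,\mu^{K,n}$ so that
\[
\sup_{t\in[0,T]}\|\mu^{l,n}_t-\mu^l_t\|_{\TV}\le\frac Cn,\qquad l=1,\dots,K.
\]
\end{theorem}

\begin{proof}
We write $\Gamma(\mu,\varphi)$ for $\Gamma(\mu,\bB,0,\varphi)$. Let $\Psi$ stand for $F$ or $g$, viewed as a map from $H^{-s}$ to $H^{s+1}$. It has bounded first and second derivatives.

\emph{Symmetry.} Let $(\nu^1,\dots,\nu^n)$ be a Nash equilibrium. By independence, player $i$ solves a single-agent problem with the costs
\[
\Psi_i(t)=\mE\,\Psi\Big(\frac1{n-1}\sum_{j\ne i}\delta_{X^j_t}\Big).
\]
By Lemma \ref{lem:gamma}(1), $\nu^i=\Gamma(0,\varphi_i)$, where $\varphi_i$ consists of the functions $(\Psi_i-\Psi(0))\circ\Phi$. For $i\ne j$, let $\zeta=\frac1{n-1}\sum_{l\ne i,j}\delta_{X^l_t}$. Then
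\[
\Psi_i(t)-\Psi_j(t)=\int\mE\Big[\Psi\Big(\zeta+\frac{\delta_x}{n-1}\Big)-\Psi(\zeta)\Big]\,(\nu^j_t-\nu^i_t)(dx),
\]
whose norm is at most $Cn^{-1}\|\nu^i_t-\nu^j_t\|_{\TV}$. Lemma \ref{lem:gamma}(4) gives
\[
\sup_t\|\nu^i_t-\nu^j_t\|_{\TV}\le\frac Cn\sup_t\|\nu^i_t-\nu^j_t\|_{\TV}.
\]
So the equilibrium is symmetric once $n>C$.

\emph{The finite-population correction.} For a probability measure $\nu$, let $\xi_1,\xi_2,\dots$ be independent with law $\nu$, and put
\[
\Psi^n(\nu)=\mE\,\Psi\Big(\frac1{n-1}\sum_{j=1}^{n-1}\delta_{\xi_j}\Big),\qquad R^n=\Psi^n-\Psi.
\]
We claim that
\begin{equation}\label{Rn}
\|R^n(\nu)\|_{s+1}\le\frac Cn,\qquad\|R^n(\nu')-R^n(\nu)\|_{s+1}\le\frac C{\sqrt n}\|\nu'-\nu\|_{\TV}.
\end{equation}
The empirical measure has mean $\nu$ and variance at most $C/n$ in $H^{-s}$. A second-order Taylor expansion at $\nu$ gives the first bound. For the second, let $\nu_\tau=\nu+\tau(\nu'-\nu)$ and $\zeta=\frac1{n-1}\sum_{j=1}^{n-2}\delta_{\xi_j}$, where the $\xi_j$ now have law $\nu_\tau$. Since $\nu'-\nu$ has total mass zero,
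\begin{align*}
\frac d{d\tau}\Psi^n(\nu_\tau)&=(n-1)\int\mE\,\Psi\Big(\zeta+\frac{\delta_x}{n-1}\Big)\,(\nu'-\nu)(dx)\\
&=\mE\,D\Psi(\zeta)[\nu'-\nu]+O\big(n^{-1}\|\nu'-\nu\|_{\TV}\big).
\end{align*}
As $\mE\|\zeta-\nu_\tau\|_{-s}\le Cn^{-1/2}$, this differs from $D\Psi(\nu_\tau)[\nu'-\nu]$ by $O(n^{-1/2}\|\nu'-\nu\|_{\TV})$. Integrating in $\tau$ proves \eqref{Rn}.

For a continuous flow $\mu$ of probability measures, set
\[
\varphi^n(\mu)=\Big(\big((F^n-F)(\mu_t)\circ\Phi_t\big)_{t\le T},\ (g^n-g)(\mu_T)\circ\Phi_T\Big).
\]
By Lemma \ref{lem:gamma}(1), $\mu$ is the flow of a symmetric Nash equilibrium if and only if $\mu=\Gamma(\mu,\varphi^n(\mu))$.

\emph{Counting.} Argue as in Step-4, with $\varphi$ as the parameter. There is $\delta>0$ such that, for $\|\varphi\|\le\delta$, the fixed points of $\Gamma(\cdot,\varphi)$ are exactly $K$ flows $\mu^l(\varphi)$. They lie in disjoint neighborhoods of the $\mu^l=\mu^l(0)$ and are Lipschitz in $\varphi$ with values in $E$. By Lemma \ref{lem:gamma}(4), they are also Lipschitz in total variation, uniformly in time.

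For large $n$, the first bound in \eqref{Rn} gives $\|\varphi^n(\mu)\|\le C/n\le\delta$ for every flow $\mu$. The symmetric Nash equilibria are therefore the flows $\mu^l(\varphi)$ with
\[
\varphi=\varphi^n(\mu^l(\varphi)).
\]
By the second bound in \eqref{Rn}, the right-hand side is a contraction of the closed ball of radius $\delta$ when $n$ is large. For each $l$ there is thus exactly one solution $\varphi$, and $\|\varphi\|\le C/n$. The Lipschitz bound on $\mu^l(\cdot)$ gives the error estimate.
\end{proof}

\subsection{Uniqueness of the optimal equilibrium}

The game is \emph{potential} if Assumption \ref{ass:sep} holds and there are functions $\cF,\cG$ on $H^{-s}$ with $D\cF(\mu)[\rho]=\la\rho,F(\cdot,\mu)\ra$ and $D\cG(\mu)[\rho]=\la\rho,g(\cdot,\mu)\ra$. The associated mean-field control problem is to minimize
\[
\cJ=\mE\int_0^TL(X_t,a_t)\,dt+\int_0^T\cF(\mathrm{Law}(X_t))\,dt+\cG(\mathrm{Law}(X_T)).
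\]
A minimizer exists by compactness of relaxed controls; see \cite{La17}. Its flow is an equilibrium: mix it with any other control by a coin tossed at time $0$, and differentiate in the bias of the coin. At an equilibrium $\mu$, with $u$ given by \eqref{system}, the potential equals
\begin{equation}\label{pot}
\cJ=\la\lambda,u_0\ra+\int_0^T\big(\cF(\mu_t)-\la\mu_t,F(\cdot,\mu_t)\ra\big)\,dt+\cG(\mu_T)-\la\mu_T,g(\cdot,\mu_T)\ra.
\end{equation}

\begin{theorem}\label{thm:potential}
Suppose the game is potential and Assumption \ref{ass:law} holds. For $\mP^0$-almost every $\bB$, distinct pathwise equilibria have distinct potentials. In particular, all minimizers of $\cJ$ have the same flow.
\end{theorem}

\begin{proof}
Near $\bB\in\cN$, let $(\mu^l,u^l,m^l)$, $l\le K$, be the branches of Theorem \ref{thm:main}, with potentials $\cJ^l$. Fix $h\in\fh$. We keep the frame $\Phi$ of $\bB$ and represent $T_{\theta h}\bB$ by the drift $\theta z^h$. Each branch is then $C^1$ in $\theta$ near $0$. Let $\rho$ and $v$ be the derivatives of $\mu^l$ and $u^l$ at $\theta=0$. Equation \eqref{linv} and formula \eqref{duality}, applied to $m^l$ and $v$, give
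\[
\la\lambda,v_0\ra=\int_0^T\big(\la m^l_t\nabla u^l_t,z^h_t\ra+\la\mu^l_t,F_\mu[\rho_t]\ra\big)\,dt+\la\mu^l_T,g_\mu[\rho_T]\ra.
\]
The other terms of \eqref{pot} have derivative $-\int_0^T\la\mu^l_t,F_\mu[\rho_t]\ra\,dt-\la\mu^l_T,g_\mu[\rho_T]\ra$. Hence
\begin{equation}\label{envelope}
\frac d{d\theta}\Big|_{\theta=0}\cJ^l(T_{\theta h}\bB)=\int_0^T\la m^l_t\nabla u^l_t,z^h_t\ra\,dt=:D^l_h(\bB).
\end{equation}

We claim that if $\bB\in\cN$ is truly rough and $l\ne l'$, then $D^l_{h_i}(\bB)\ne D^{l'}_{h_i}(\bB)$ for some $i$. Otherwise $J=m^l\nabla u^l-m^{l'}\nabla u^{l'}$ satisfies $\la J_t,V^t_j\ra=0$ for all $t$ and $j$. Lemmas \ref{lem:rigid} and \ref{lem:lip} then give $J=0$. With $\pi=m^l-m^{l'}$, this reads
\[
m^{l'}(\nabla u^l-\nabla u^{l'})=-\pi\nabla u^l.
\]
Under Assumption \ref{ass:sep}, $\tH_p$ does not depend on $\mu$. Put $\bar Q=\int_0^1\tH_{pp}(\cdot,\tau\nabla u^l+(1-\tau)\nabla u^{l'})\,d\tau$. Then
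\[
m^l\tH_p(\cdot,\nabla u^l)-m^{l'}\tH_p(\cdot,\nabla u^{l'})=\pi\big(\tH_p(\cdot,\nabla u^l)-\bar Q\nabla u^l\big).
\]
So $\pi$ solves a homogeneous linear forward equation with drift in $L^\infty(0,T;H^s)$, and $\pi_0=0$. By (L), $\pi=0$, which contradicts $l\ne l'$.

Let $\cZ_i$ be the set of $\bB\in\cN$ with two equilibria $l\ne l'$ such that $\cJ^l=\cJ^{l'}$ and $D^l_{h_i}\ne D^{l'}_{h_i}$. These quantities are continuous along the local branches, so $\cZ_i$ is Borel. Consider a line $\theta\mapsto T_{\theta h_i}\bB$. By \eqref{envelope}, its points in $\cZ_i$ are locally simple zeros of finitely many $C^1$ functions, so there are countably many of them. Lemma \ref{lem:null} gives $\mP^0(\cZ_i)=0$. By the claim, every truly rough path in $\cN\setminus\bigcup_i\cZ_i$ has the required property.
\end{proof}

\begin{remark}\label{rem:additive}
Additive noise does not suffice for Theorems \ref{thm:main} and \ref{thm:potential}. Take $d=k=1$, $\sigma=V_1=1$, $U=[-1,1]$, $b=a$, $L=-\sqrt{1-a^2}$, $\cG=0$ and $\lambda$ uniform. Let $\cF(\mu)=-\gamma|\int e^{ix}\,d\mu|^2$ on probability measures. The shift $Y=X-B$ removes the noise from the problem. Since $L$ is bounded, for large $\gamma$ a minimizer has $\int e^{ix}\,d\mu_t\ne0$ at some time. Its rotations are distinct minimizers. This game therefore has a continuum of equilibria for every $\bB$. With the two fields of Appendix \ref{app:fields}, at any positive intensity, it almost surely has finitely many equilibria and a single optimal flow.
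\end{remark}

\appendix

\section{Properties of the best-response map}\label{app:gamma}

\begin{proof}[Proof of Lemma \ref{lem:gamma}]
The constants below are uniform in $\mu\in E$, for $\bB$ in a compact set and $(z,\varphi)$ in a bounded set. Write $\tilde f_t=f\circ\Phi_t$.

\emph{Existence and verification.} The map $u\mapsto\tH(\cdot,\nabla u,\mu)-z\cdot\nabla u$ is locally Lipschitz from $H^{s+1}$ to $H^s$. By (L) and the contraction principle, the first equation of \eqref{system} has a unique solution in $\cU^{s+1}$ on a short interval ending at $T$. It is of class $C^{1,2}$ by Sobolev embedding.

By It\^o's formula, the cost of a control started at $(t,y)$ is $u_t(y)$ plus the expected integral of
\[
\tH(Y,\nabla u,\mu)+\tilde b(Y,\mu,a)\cdot\nabla u+\tilde f(Y,\mu,a)\ \ge\ 0.
\]
This quantity vanishes exactly when $a$ is a maximizer in the definition of the Hamiltonian. For such an $a$, the function $p\mapsto\tH(Y,p,\mu)+\tilde b(Y,\mu,a)\cdot p$ is minimal at $p=\nabla u$, so $\tilde b=-\tH_p$. Solving $dY=\beta\,dt+\tilde\sigma\,dW$ and selecting maximizers measurably gives an optimal control. Conversely, every optimal state solves this equation, whose coefficients are Lipschitz in $y$.

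Thus $u$ is the value function of a control problem whose dynamics and costs are uniformly Lipschitz in $y$. Hence $\|\nabla u\|_\infty\le C$. Moser's composition estimate \cite[Chapter 13]{Taylor} then gives
\[
\|\tH(\cdot,\nabla u_t,\mu_t)\|_s\le C(1+\|u_t\|_{s+1}).
\]
The energy inequality in $H^{s+1}$ and Gronwall's lemma exclude blow-up. So $u$ exists on $[0,T]$ and $\|u\|_{\cU^{s+1}}\le C$.

By (L), the second equation has a unique solution $m$, with $\|m\|_{\cU^{-s_0}}\le C$. Duality with the backward equation identifies $m_t$ with the law of the optimal state $Y_t$. This proves (1). The last identity in (1) holds because both sides are the optimal flow of the same control problem.

\emph{Differentiability.} The coefficients $A$ and $c$ are smooth functions of $\Phi$, $D\Phi$ and $D^2\Phi$. Since $H^s$ is an algebra, $\tH(\cdot,\nabla u,\mu)$ and $\tH_p(\cdot,\nabla u,\mu)$ are smooth functions of $(u,\mu,\Phi)$ with values in $C([0,T];H^s)$. The derivative of the first equation in $u$, and that of the second in $m$, are isomorphisms by (L). By the implicit function theorem, $(u,m)$ is $C^1$ in $(\mu,\Phi,z,\varphi)$.

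By Taylor's formula, the operator $\psi\mapsto\psi\circ\Phi_t$ from $H^s$ to $H^{s_0}$ is a $C^1$ function of $\Phi_t$. By duality, $(\Phi,m)\mapsto\Phi_\#m$ is $C^1$ from $C([0,T];C^{s+5})\times C([0,T];H^{-s_0})$ to $E$. Hence $\Gamma$ is $C^1$.

\emph{Compactness.} Bounded subsets of $\cU^{-s_0}$ are bounded in $C([0,T];H^{-s_0})$ and in $C^{1/2}([0,T];H^{-s_0-1})$. By the Arzel\`a--Ascoli theorem, they are relatively compact in $C([0,T];H^{-s_0-1})$. The map $(\Phi,m)\mapsto\Phi_\#m\in E$ is continuous for this topology. This proves (3). It also completes the proof of (2), because $D_\mu m$ is a bounded operator into $\cU^{-s_0}$.

\emph{Total variation.} By (L), the derivatives of $u$ in $\mu$ and $\varphi$ are uniformly bounded. The drifts corresponding to $(\mu,\varphi)$ and $(\mu',\varphi')$ therefore satisfy
\[
\|\beta-\beta'\|_\infty\le C(\|\mu-\mu'\|_E+\|\varphi-\varphi'\|).
\]
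Since $\tilde\sigma$ has a bounded inverse, Girsanov's theorem and Pinsker's inequality give $\|m_t-m'_t\|_{\TV}\le C\|\beta-\beta'\|_\infty$. Pushing forward by $\Phi_t$ preserves total variation, which proves (4).
\end{proof}

\section{Two vector fields that generate a dense Lie algebra}\label{app:fields}

Let $e_1,\dots,e_d$ be the standard basis of $\R^d$, and let $\omega\in\R^d$ have rationally independent coordinates.

\begin{lemma}
Assumption \ref{ass:lie} holds for the two fields
\[
V_1(x)=\omega,\qquad V_2(x)=\sum_{p=1}^d\Big(\cos x_p+\cos2x_p+\sum_{q\ne p}\cos(3x_p+x_q)\Big)e_p.
\]
\end{lemma}

\begin{proof}
Let $\fg$ be the complexification of the Lie algebra generated by $V_1$ and $V_2$. For $\xi\in\mathbb Z^d$, put $Z_{\xi,p}=e^{i\xi\cdot x}e_p$. Then
\[
[V_1,Z_{\xi,p}]=i(\omega\cdot\xi)Z_{\xi,p},\qquad[Z_{\xi,p},Z_{\xi',p}]=i(\xi'_p-\xi_p)Z_{\xi+\xi',p}.
\]
The field $V_2$ is a combination of fields $Z_{\xi,p}$ with pairwise distinct frequencies $\xi$, and hence with distinct values of $\omega\cdot\xi$. Applying a suitable polynomial in $[V_1,\cdot]$ to $V_2$ shows that each of these fields belongs to $\fg$.

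Fix $p$ and let $S=\{\xi:Z_{\xi,p}\in\fg\}$. This set contains $\pm e_p$, $\pm2e_p$ and $\pm(3e_p+e_q)$ for $q\ne p$. It also contains the sum of any two of its elements whose $p$-th coordinates differ. By induction it contains $\mathbb Ze_p$, and then $\pm e_q=\pm(3e_p+e_q)\mp3e_p$. Adding the vectors $\pm e_q$ to nonzero multiples of $e_p$ gives every $\xi$ with $\xi_p\ne0$. If $\xi_p=0$, write $\xi=(\xi+e_p)+(-e_p)$. Thus $S=\mathbb Z^d$.

The real Lie algebra therefore contains all real trigonometric polynomial fields, and these are dense in $C^\infty(\T;\R^d)$.
\end{proof}

\end{document}
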